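\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Fl}{\mathsf{Fl}}
\DeclareMathOperator{\gin}{\mathsf{gin}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\reg}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The dimension of flag Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flag Hilbert scheme of a complex quasi-projective scheme $X$ parametrises chains of subschemes of lengths $1,2,\dots,n$. For $X$ a smooth surface, we give a closed formula for its dimension, valid for every $n$. We do the same for the flags supported on a curve or in a point. The main step is to compute the dimension of every fibre of the forgetful map to the Hilbert scheme of $n$ points, by comparison with a Springer fibre. For $X$ of any dimension $d\ge 2$ and with arbitrary singularities, we prove that the dimension is asymptotic to an explicit constant times $n^{2-1/d}$. The constant depends only on $d$ and on the maximal multiplicity of $X$.
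\end{abstract}
\maketitle

\section{Introduction}

Nested Hilbert schemes are the standard tool for comparing Hilbert schemes of different numbers of points. The largest of them, which surjects onto all the others of the same top length, is the \emph{flag Hilbert scheme}
\[
\Fl_n(X)=\bigl\{\xi_1\subset\xi_2\subset\dots\subset\xi_n\subset X\mid \ell(\reg_{\xi_i})=i\bigr\}\subset X^{[1]}\times\dots\times X^{[n]}
\]
of a quasi-projective scheme $X$ over $\IC$. For a closed subset $Z\subset X$, we write $\Fl_n(X,Z)$ for the locus of flags supported on $Z$. The cases where $X$ is the plane and $Z$ is a point, a line, or the whole plane are central to the work of Gorsky, Negu\c t, and Rasmussen \cite{GNR} on Khovanov--Rozansky homology. They are also closely related to commuting varieties of triangular matrices; see \cite{BE}.

The most basic question about these spaces is that of their size:
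\begin{equation}\label{eq:Q}
\text{What is }\dim\Fl_n(X)\,?
\end{equation}
For a smooth surface $S$, the Hilbert scheme $S^{[n]}$ is smooth of dimension $2n$ by \cite{Fog}. The expected dimensions of the spaces of flags supported in a point, on a curve, and anywhere on $S$ are $n-1$, $n$, and $2n$, respectively. However, nested Hilbert schemes are rarely smooth \cite{Che}, and these expectations fail for large $n$. Indeed, it is observed in \cite[Sect.\ 2]{GNR} that, for $n=\binom{\nu+1}2$, the flags refining the powers of a maximal ideal form a family of dimension $\binom{\nu+1}3$. Reducible nested Hilbert schemes of surfaces were exhibited by Ryan and Taylor \cite{RT}. Further large families and components of nested Hilbert schemes are constructed in \cite{GGGL,GL}. Constructions of this kind give lower bounds in Question \eqref{eq:Q}. To our knowledge, no matching upper bound was available, even for the leading term in the case of the plane.

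In this paper, we answer Question \eqref{eq:Q} exactly for smooth surfaces, and asymptotically for all schemes of dimension at least two. For $n\ge 1$, set
\begin{equation}\label{eq:P}
P(n):=\left\lfloor\frac{kn}2-\frac{(k^2-1)(2k+3)}{24}\right\rfloor\qquad\text{where}\quad k=\bigl\lfloor\sqrt{2n}\bigr\rfloor\,.
\end{equation}

\begin{theorem}[Theorems \ref{thm:punctual} and \ref{thm:global}]\label{thm:A}
Let $S$ be a smooth quasi-projective surface, $x\in S$ a point, and $C\subset S$ a curve. For every $n\ge1$, we have
\[
\dim\Fl_n(S,x)=P(n)\,,\quad \dim\Fl_n(S,C)=P(n)+1\,,\quad
\dim\Fl_n(S)=\begin{cases}2n&\text{if }n\le20,\\ P(n)+2&\text{if }n\ge 21.\end{cases}
\]
In particular, $\Fl_n(S)$ has the expected dimension $2n$ if and only if $n\le20$.
\end{theorem}

Note that $P(n)=\frac{\sqrt2}3n^{3/2}-\frac14n+O(\sqrt n)$, while the family of \cite{GNR} has dimension $\frac{\sqrt2}3n^{3/2}-\frac12n+O(\sqrt n)$. So that family has the correct leading term, but it is not the largest one. The maximum is attained by flags whose last member is defined by an ideal $I$ with $\fm_x^{\nu+2}\subset I\subset\fm_x^\nu$ for a suitable $\nu$. Ideals of this shape are studied systematically in \cite{GGGL}.

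Theorem \ref{thm:A} is proved in Section \ref{sect:surfaces}. Rather than building a flag one step at a time, we consider the forgetful morphism $\pi\colon\Fl_n(S)\to S^{[n]}$. We show in Proposition \ref{prop:fibres} that its fibre over a punctual subscheme with Hilbert function $h$ has dimension exactly $\sum_j\binom{h_j}2$. The upper bound comes from forgetting one of the two coordinates, which embeds the fibre into a Springer fibre. The dimensions of the Hilbert function strata of $S^{[n]}$ are known by work of Brian\c con \cite{Bri} and Iarrobino \cite{Iar}. What remains is a quadratic optimisation problem, which we solve in closed form.

The comparison with Springer fibres is also effective in higher dimension and in the presence of singularities. Let $d=\dim X$. For $x\in X$, set
\[
e_x:=\lim_{j\to\infty}\frac{d!\,\ell(\reg_{X,x}/\fm_x^j)}{j^d}\,,\qquad e(X):=\max_{x\in X}e_x\,,\qquad \kappa_d:=\frac{d^2}{2(2d-1)\,(d!)^{1/d}}\,.
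\]
Thus, $e_x$ is the Hilbert--Samuel multiplicity if $\dim\reg_{X,x}=d$, and is zero otherwise.

\begin{theorem}[Theorem \ref{thm:asymptotic}]\label{thm:B}
For every quasi-projective scheme $X$ of dimension $d\ge2$, we have
\[
\dim\Fl_n(X)=\kappa_d\,e(X)^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}\bigr)\,.
\]
\end{theorem}

This is proved in Section \ref{sect:general}. The error term has the order of growth which Brian\c con and Iarrobino \cite{BI} found for $\dim X^{[n]}$ when $X$ is smooth. The leading term of Theorem \ref{thm:B} is shared by all nested Hilbert schemes whose steps have length $o(n^{1-1/d})$; see Corollary \ref{cor:nested}.

For $d\ge3$, we do not obtain an exact formula, and the next term remains open.

\begin{question}
Let $d\ge3$. What are the limit points of the sequence
\[
\bigl(\dim\Fl_n(\IA^d)-\kappa_d\,n^{2-1/d}\bigr)\big/n^{2-2/d}\;?
\]
\end{question}

\subsection*{General conventions}
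Schemes are quasi-projective over $\IC$, and points are closed points. As we only deal with dimensions, subsets of moduli spaces may be given their reduced structure. We write $\ell(M)$ for the length of a module $M$. The \emph{Hilbert function} of a local ring $(A,\fm)$ is the sequence $h_j=\dim_\IC\fm^j/\fm^{j+1}$ for $j\ge0$. We write $\IN_0$ for the non-negative integers and $\eps_1,\dots,\eps_N$ for the standard basis vectors in $\IN_0^N$. Implied constants may depend on $X$, but not on $n$ or on a point of $X$.

\section{Flag Hilbert schemes and Springer fibres}

\subsection{The forgetful morphism and the support morphism}\label{subsect:support}

The morphism $\pi\colon\Fl_n(X)\to X^{[n]}$ sends a flag to its last member. We denote its fibre over $\xi$ by $\Fl(\xi)$. This is the non-empty set of those complete flags in the vector space $H^0(\reg_\xi)$ which consist of ideals. In the same way, $\Fl_n(X)$ is closed in the flag bundle of the tautological rank $n$ bundle on $X^{[n]}$. Hence, $\pi$ is projective. We write $X^{[n]}_x$ for the punctual Hilbert scheme, so that $\Fl_n(X,x)=\pi^{-1}(X^{[n]}_x)$.

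There is also the \emph{support morphism} $\Fl_n(X)\to X^n$, whose $i$-th component is the point in which $\xi_i$ differs from $\xi_{i-1}$, where $\xi_0=\emptyset$. Consider a tuple in $X^n$ in which the distinct points $y_1,\dots,y_r$ occur $n_1,\dots,n_r$ times. A flag over this tuple is the same as a collection of one punctual flag in each $y_i$. So the fibre over the tuple has dimension $\sum_i\dim\Fl_{n_i}(X,y_i)$. Stratifying $Z^n$ by the partial diagonals gives the following.

\begin{lemma}\label{lem:localglobal}
Let $Z\subset X$ be closed of dimension $c\ge1$. Then
\[
\dim\Fl_n(X,Z)\le\max_{n_1+\dots+n_r=n}\ \sum_{i=1}^r\Bigl(c+\max_{x\in Z}\dim\Fl_{n_i}(X,x)\Bigr)\,,
\]
where the first maximum is over the partitions of $n$. Equality holds if the numbers $\dim\Fl_m(X,x)$ are independent of $x\in Z$.
\end{lemma}

\subsection{Degeneration to Borel staircases}\label{subsect:Borel}

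A \emph{staircase} is a subset $\Delta\subset\IN_0^N$ such that $u\in\Delta$ and $u_i>0$ imply $u-\eps_i\in\Delta$. We call it a \emph{Borel staircase} if, in addition,
\[
u\in\Delta\,,\quad u_i>0\,,\quad i<j\qquad\Longrightarrow\qquad u-\eps_i+\eps_j\in\Delta\,.
\]
Fixing the values of some of the coordinates in a Borel staircase gives a Borel staircase in the remaining coordinates. We set
\[
m_j(\Delta):=\#\{u\in\Delta\mid u_N=j\}\,.
\]
The staircase of a monomial ideal consists of the exponents of the monomials outside the ideal.

Fix a term order on $\IC[x_1,\dots,x_N]$ with $x_1>\dots>x_N$. For an ideal $I$, let $I^*$ be the ideal generated by the lowest degree forms of the elements of $I$. The generic initial ideal $\gin(I^*)$ is the initial ideal of $I^*$ after a general linear change of coordinates. As we are in characteristic zero, its staircase is a Borel staircase; see \cite[Sect.\ 15.9]{Eis}. We call it the \emph{generic staircase} of $I$, or of the subscheme defined by $I$. Its number of elements of degree $j$ is the $j$-th value of the Hilbert function of the local ring of that subscheme at the origin. An inclusion of subschemes gives an inclusion of their generic staircases.

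\subsection{Two bounds for the fibres}

We use the following formula of Spaltenstein \cite{Spa}. If $t$ is a nilpotent endomorphism of a finite dimensional vector space $V$, then the \emph{Springer fibre}, that is the variety of $t$-stable complete flags in $V$, has dimension
\begin{equation}\label{eq:Springer}
\sum_{j\ge0}\binom{\dim t^jV/t^{j+1}V}2\,.
\end{equation}
The lower bound in the next proposition is the construction of \cite[Sect.\ 2]{GNR}, applied to an arbitrary punctual subscheme.

\begin{prop}\label{prop:bounds}
Let $\xi\subset\IA^N$ be a finite subscheme supported in the origin, with Hilbert function $h$ and generic staircase $\Delta$. Then
\[
\sum_{j\ge0}\binom{h_j}2\ \le\ \dim\Fl(\xi)\ \le\ \sum_{j\ge0}\binom{m_j(\Delta)}2\,.
\]
\end{prop}

\begin{proof}
Let $\fm\subset\reg_\xi$ be the maximal ideal. Every linear subspace between $\fm^{j+1}$ and $\fm^j$ is an ideal. Hence, $\Fl(\xi)$ contains the product of the complete flag varieties of the spaces $\fm^j/\fm^{j+1}$. This gives the first inequality.

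Let $I$ be the ideal of $\xi$, and let $\eta$ be the subscheme defined by $\gin(I^*)$. The ideal $I^*$ is a flat limit of $I$ under scaling of the coordinates, and $\gin(I^*)$ is a flat limit of a translate of $I^*$ under a one-parameter subgroup of $\GL_N$. So $\eta$ lies in the closure of the $\GL_N$-orbit of $\xi$. Since $\pi$ is proper and equivariant, upper semi-continuity of the fibre dimension gives $\dim\Fl(\xi)\le\dim\Fl(\eta)$.

Now, $\Fl(\eta)$ is contained in the Springer fibre of the multiplication by $x_N$ on $\reg_\eta$. The monomials $x^u$ with $u\in\Delta$ and $u_N=j$ form a basis of $x_N^j\reg_\eta/x_N^{j+1}\reg_\eta$. Thus, the second inequality follows from \eqref{eq:Springer}.
\end{proof}

\section{The exact dimension for smooth surfaces}\label{sect:surfaces}

Throughout this section, $S$ is a smooth surface and $x\in S$. The punctual spaces only depend on the completed local ring. Hence, when studying them, we may assume that $S=\IA^2$ and $x=0$.

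\subsection{The fibres of the forgetful morphism}

In two variables, the bounds of Proposition \ref{prop:bounds} coincide. This reflects the fact, going back to Brian\c con \cite{Bri}, that the Jordan type of a general linear form on $\reg_\xi$ is determined by the Hilbert function.

\begin{prop}\label{prop:fibres}
For every $\xi\in S^{[n]}_x$ with Hilbert function $h$, we have $\dim\Fl(\xi)=\sum_j\binom{h_j}2$.
\end{prop}

\begin{proof}
Let $\Delta\subset\IN_0^2$ be the generic staircase of $\xi$. By the Borel property, its elements of degree $j$ are the pairs $(a,j-a)$ with $0\le a<h_j$. By the staircase property, $(a,j)\in\Delta$ if and only if $a<m_j(\Delta)$. Hence, for every $a\ge0$,
\[
\#\{j\mid h_j>a\}=\#\{u\in\Delta\mid u_1=a\}=\#\{j\mid m_j(\Delta)>a\}\,.
\]
So the non-zero values $h_j$ are a rearrangement of the non-zero values $m_j(\Delta)$, and Proposition \ref{prop:bounds} gives the assertion.
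\end{proof}

\subsection{Flags over a Hilbert function stratum}

\begin{theorem}[Brian\c con \cite{Bri}, Iarrobino \cite{Iar}]\label{thm:strata}
The Hilbert functions of the points of $S^{[n]}_x$ are exactly the sequences with sum $n$ of the form
\begin{equation}\label{eq:h}
h=(1,2,\dots,\nu,t_1,t_2,\dots)\qquad\text{with}\quad t_0:=\nu\ge t_1\ge t_2\ge\dots\ge0\,.
\end{equation}
The locus $Z_h\subset S^{[n]}_x$ of subschemes with Hilbert function $h$ is locally closed of dimension
\[
n-\sum_{i\ge1}\binom{q_i+1}2\,,\qquad\text{where}\quad q_i:=t_{i-1}-t_i\,.
\]
\end{theorem}

We set $\Psi(h):=\dim\pi^{-1}(Z_h)$, so that $\dim\Fl_n(S,x)=\max_h\Psi(h)$. For $k\ge1$, we also set
\begin{equation}\label{eq:G}
G_k(n):=\frac{kn}2-\frac{(k^2-1)(2k+3)}{24}=\binom k3+\frac k2\left(n-\binom k2\right)+\frac{(k-1)^2}8\,.
\end{equation}

\begin{lemma}\label{lem:Psi}
For $h$ as in \eqref{eq:h}, we have
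\[
\Psi(h)=\sum_{j\ge1}\left(h_{j-1}h_j-\binom{h_j}2\right)\qquad\text{and}\qquad\Psi(h)\le G_{\nu+1}(n)\,.
\]
\end{lemma}

\begin{proof}
Let $s:=\sum_{i\ge1}t_i=n-\binom{\nu+1}2$. As $\sum_iq_i=\nu$ and $t_i=\sum_{j>i}q_j$, Theorem \ref{thm:strata} gives
\[
\dim Z_h=s+\sum_{i<j}q_iq_j=\sum_{i\ge1}t_i(t_{i-1}-t_i+1)\,.
\]
By Proposition \ref{prop:fibres}, all fibres of $\pi$ over $Z_h$ have the same dimension, and
\begin{equation}\label{eq:Psi}
\Psi(h)=\dim Z_h+\binom{\nu+1}3+\sum_{i\ge1}\binom{t_i}2=\binom{\nu+1}3+\sum_{i\ge1}\left(t_{i-1}t_i-\binom{t_i}2\right)\,.
\end{equation}
For $1\le j<\nu$, we have $h_{j-1}h_j-\binom{h_j}2=\binom{j+1}2$, and these terms add up to $\binom{\nu+1}3$. This proves the asserted formula.

For the inequality, note that $t_l(\nu-t_l)=\sum_{i\le l<j}q_iq_j$. It follows that
\[
\sum_{l\ge1}\binom{t_l}2=\frac{(\nu-1)s}2-\frac12\sum_{l\ge1}t_l(\nu-t_l)=\frac{(\nu-1)s}2-\frac12\sum_{i<j}(j-i)\,q_iq_j\,.
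\]
Inserting this into the middle expression of \eqref{eq:Psi} yields
\[
\Psi(h)=\binom{\nu+1}3+\frac{(\nu+1)s}2+\frac12\sum_{i<j}\bigl(2-(j-i)\bigr)q_iq_j\,.
\]
In the last sum, only the terms with $j=i+1$ can be positive. Hence, that sum is at most
\[
\sum_{i\ge1}q_iq_{i+1}\le\Bigl(\sum_{i\text{ odd}}q_i\Bigr)\Bigl(\sum_{i\text{ even}}q_i\Bigr)\le\frac{\nu^2}4\,.
\]
Comparing with \eqref{eq:G} for $k=\nu+1$ gives $\Psi(h)\le G_{\nu+1}(n)$.
\end{proof}

\subsection{Flags supported in a point}

A direct computation shows that
\[
G_{k+1}(n)-G_k(n)=\frac14\Bigl(2n-(k+1)^2+\frac12\Bigr)\,.
\]
This is positive if $(k+1)^2\le2n$ and negative otherwise. So $G_k(n)$ is maximal for $k=\lfloor\sqrt{2n}\rfloor$, and \eqref{eq:P} can be rewritten as
\begin{equation}\label{eq:Pmax}
P(n)=\max_{k\ge1}\,\lfloor G_k(n)\rfloor\,.
\end{equation}

\begin{theorem}\label{thm:punctual}
For every $n\ge1$, we have $\dim\Fl_n(S,x)=P(n)$.
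\end{theorem}

\begin{proof}
By Lemma \ref{lem:Psi} and \eqref{eq:Pmax}, we have $\Psi(h)\le P(n)$ for every $h$. It remains to find an $h$ with $\Psi(h)=P(n)$. The case $n=1$ is trivial, so let $n\ge2$. Set
\[
k:=\lfloor\sqrt{2n}\rfloor\,,\qquad\nu:=k-1\ge1\,,\qquad s:=n-\binom k2\,.
\]
From $k^2\le2n\le k^2+2k$, we get $\nu+1\le2s\le3\nu+3$. Let $\delta$ be the integer with
\[
\delta\equiv s\pmod 2\qquad\text{and}\qquad\frac\nu2-1<\delta\le\frac\nu2+1\,,
\]
and consider the integers $a:=(s+\delta)/2$ and $b:=(s-\delta)/2$. The above inequalities give $\delta>-\frac12$, $b\ge-\frac14$, and $a\le\nu+\frac54$. Hence, $0\le b\le a\le\nu+1$. It follows that
\[
h=(1,2,\dots,\nu,a,b,0,\dots)
\]
is of the form \eqref{eq:h}, with $\nu+1$ in place of $\nu$ if $a=\nu+1$. In either case, the formula of Lemma \ref{lem:Psi} gives
\begin{align*}
\Psi(h)&=\binom{\nu+1}3+\nu a+ab-\binom a2-\binom b2\\
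&=\binom k3+\frac{ks}2+\frac{\delta(\nu-\delta)}2=G_k(n)-\frac12\Bigl(\delta-\frac\nu2\Bigr)^2\,.
\end{align*}
So $\Psi(h)$ is an integer between $G_k(n)-\frac12$ and $G_k(n)$, which means that $\Psi(h)=P(n)$.
\end{proof}

We have $P(n)=n-1$ for $n\le5$, and the next values are the following.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccccccc}
n&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\\hline
P(n)&6&7&9&11&13&15&17&19&22&24&27&29&32&35&38&41
\end{array}
\]
For example, $P(21)$ is attained by $h=(1,2,3,4,5,4,2)$. Here, $Z_h$ has dimension $14$ and the fibres of $\pi$ have dimension $27$. By comparison, the flags ending in the subscheme defined by $\fm_x^6$ form a space of dimension $35$.

\subsection{Flags with moving support}

\begin{theorem}\label{thm:global}
Let $C\subset S$ be a curve. Then $\dim\Fl_n(S,C)=P(n)+1$ for every $n\ge1$. Furthermore, $\dim\Fl_n(S)=2n$ for $n\le20$, and $\dim\Fl_n(S)=P(n)+2>2n$ for $n\ge21$.
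\end{theorem}

\begin{proof}
By Lemma \ref{lem:localglobal} and Theorem \ref{thm:punctual}, we have to maximise $\sum_i(P(n_i)+c)$ over the partitions of $n$, for $c=1$ and for $c=2$. Write $k(m):=\lfloor\sqrt{2m}\rfloor$. Since $G_k$ is affine linear of slope $k/2$, equation \eqref{eq:Pmax} gives
\begin{equation}\label{eq:merge}
P(a+b)\ge P(a)+\lfloor k(a)b/2\rfloor\qquad\text{for all }a,b\ge1\,.
\end{equation}
On the other hand, \eqref{eq:P} gives
\begin{equation}\label{eq:small}
\lfloor k(b)b/2\rfloor\ge P(b)+1\quad\text{for }b\ge2\,,\qquad\lfloor k(b)b/2\rfloor\ge P(b)+2\quad\text{for }b\ge5\,.
\end{equation}
Indeed, $k(b)=2$ and $P(b)=b-1$ for $2\le b\le4$, while the subtracted term in \eqref{eq:P} is at least $3$ for $k\ge3$.

We get $P(a+b)\ge P(a)+P(b)+1$ for $a\ge b\ge2$. The same holds for $b=1$, by \eqref{eq:merge} if $a\ge2$ and by inspection if $a=1$. Thus, for $c=1$, merging two parts never decreases the sum, and the maximum is $P(n)+1$.

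Now, let $c=2$. The listed values show that $P(m)+2\le2m$ for $m\le20$, with equality for $m=1$. So the maximum over the partitions with all parts at most $20$ is $2n$. Suppose that the largest part is $a\ge21$, so that $k(a)\ge6$, and let $b$ be another part. If $b\le20$, then $\lfloor k(a)b/2\rfloor\ge3b\ge P(b)+2$. If $b\ge21$, then $\lfloor k(a)b/2\rfloor\ge P(b)+2$ by \eqref{eq:small}. Hence, by \eqref{eq:merge}, merging $b$ into $a$ does not decrease the sum. Repeating this bounds the sum by $P(n)+2$, the value of the partition with one part. Finally, for $n\ge21$, we have $P(n)+2\ge P(21)+2+3(n-21)=3n-20>2n$.
\end{proof}

\section{The asymptotic dimension for arbitrary schemes}\label{sect:general}

In this section, $X$ is a quasi-projective scheme of dimension $d\ge2$. For $i\ge1$, we set $\gamma_i:=i/(i!)^{1/i}\ge1$. Note that $\kappa_d=\frac12\gamma_d/(2-\frac1d)$.

\subsection{The bottom layer of a Borel staircase}

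The following inequality is of the same type as Green's hyperplane restriction theorem \cite{Gre}. We give a direct proof, modelled on Frankl's proof \cite{Fra} of Lov\'asz's form of the Kruskal--Katona theorem.

\begin{lemma}\label{lem:layer}
Let $i\ge1$, and let $\Delta\subset\IN_0^i$ be a Borel staircase with $n\ge1$ elements. Then $m_0(\Delta)\le\gamma_i\,n^{1-1/i}$.
\end{lemma}

\begin{proof}
For real $r\ge0$, set $b_0(r):=1$ and $b_i(r):=r(r+1)\cdots(r+i-1)/i!$. For $i\ge1$, the function $b_i$ is strictly increasing, and $b_i(r)=b_{i-1}(r)+b_i(r-1)$ for $r\ge1$. Write $m_j:=m_j(\Delta)$ and $n=b_i(r)$ with $r\ge1$. We claim that
\begin{equation}\label{eq:Green}
m_0\le b_{i-1}(r)\,.
\end{equation}
This implies the lemma, because $b_{i-1}(r)=i\,n/(r+i-1)$ and $i!\,n\le(r+i-1)^i$.

We prove \eqref{eq:Green} by induction on $i$ and, for fixed $i$, on $n$. The case $i=1$ is clear. For $i\ge2$, write $m_0=b_{i-1}(\rho)$ with $\rho\ge1$. We have to show that $n\ge b_i(\rho)$.

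The bottom layer $\Delta\cap\{u_i=0\}$ is a Borel staircase in $\IN_0^{i-1}$. By induction, at most $b_{i-2}(\rho)$ of its elements satisfy $u_{i-1}=0$. The others are mapped injectively to $\Delta\cap\{u_i=1\}$ by $u\mapsto u-\eps_{i-1}+\eps_i$. Hence,
\[
m_1\ge b_{i-1}(\rho)-b_{i-2}(\rho)=b_{i-1}(\rho-1)\,.
\]
The Borel staircase $\{u\in\IN_0^i\mid u+\eps_i\in\Delta\}$ has $n-m_0$ elements, of which $m_1$ lie in its bottom layer. If $\rho\ge2$, the induction hypothesis gives $n-m_0\ge b_i(\rho-1)$. If $\rho<2$, we get the same inequality from $n-m_0\ge m_1\ge b_{i-1}(\rho-1)\ge b_i(\rho-1)$. In both cases, $n\ge b_{i-1}(\rho)+b_i(\rho-1)=b_i(\rho)$.
\end{proof}

\subsection{The staircases of the local rings}

Choose a finite affine open cover of $X$ and closed embeddings of its members into one affine space $\IA^N$, with $N>d$. Given $x\in X$, we pick a member containing $x$ and translate $x$ to the origin. Let $\Gamma_x\subset\IN_0^N$ be the generic staircase of the resulting subscheme of $\IA^N$. For $a\in\IN_0^{N-d}$, we call the Borel staircase $\{u\in\IN_0^d\mid(a,u)\in\Gamma_x\}$ a \emph{slice} of $\Gamma_x$. A slice is \emph{full} if it equals $\IN_0^d$.

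\begin{lemma}\label{lem:slices}
There are positive integers $p$ and $c$ such that, for every $x\in X$, the staircase $\Gamma_x$ has at most $p$ non-empty slices, exactly $e_x$ of them are full, and the others are contained in $\{u_1<c\}$.
\end{lemma}

\begin{proof}
First, fix $x$. The number of elements of $\Gamma_x$ of degree less than $j$ is
\begin{equation}\label{eq:HS}
\ell(\reg_{X,x}/\fm_x^j)=e_x\,j^d/d!+O(j^{d-1})\,.
\end{equation}
If $\Gamma_x$ contained all multiples of some $\eps_i$ with $i\le N-d$, the Borel property would force it to contain all vectors supported in the last $d+1$ coordinates, contradicting \eqref{eq:HS}. So there are only finitely many non-empty slices. In the same way, a slice in which $u_1$ is unbounded is full. A slice in which $u_1$ is bounded contributes $O(j^{d-1})$ to \eqref{eq:HS}. Hence, the number of full slices is $e_x$.

To choose $p$ and $c$ uniformly, it suffices to see that only finitely many staircases $\Gamma_x$ occur. The rings $\reg_{X,x}$ have only finitely many different Hilbert functions. This follows by noetherian induction: for an integral closed subscheme $Y\subset X$, generic flatness, applied to the associated graded algebra of $X\times Y$ along the graph of the inclusion, shows that the Hilbert function of $\reg_{X,x}$ is constant for $x$ in a dense open subset of $Y$. Finally, there are only finitely many monomial ideals with a given Hilbert function; see \cite{Mac}.
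\end{proof}

In particular, $e(X)$ is finite, and the error term in \eqref{eq:HS} is uniform in $x$.

\subsection{Bounds for the fibres and for the base}

\begin{prop}\label{prop:fibrebound}
Let $x\in X$ and $e:=\max\{e_x,1\}$. For every $\xi\in X^{[n]}_x$, we have
\[
\dim\Fl(\xi)\le\kappa_d\,e^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}\bigr)\,.
\]
\end{prop}

\begin{proof}
We first show that there is a constant $C_1\ge0$, depending only on $X$, such that every Borel staircase $\Delta\subset\Gamma_x$ with $n\ge1$ elements satisfies
\begin{equation}\label{eq:f}
m_0(\Delta)\le f(n):=\gamma_d\,e^{1/d}\,n^{1-1/d}+C_1\,n^{1-2/d}\,.
\end{equation}
Let $n'$ be the number of elements of $\Delta$ lying in those slices of $\Gamma_x$ which are not full. By Lemma \ref{lem:layer} and the concavity of $z\mapsto z^{1-1/d}$, the full slices contribute at most
\[
\gamma_d\,e^{1/d}(n-n')^{1-1/d}\le\gamma_d\,e^{1/d}\,n^{1-1/d}-\tfrac12\,n'\,n^{-1/d}
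\]
to $m_0(\Delta)$. This proves \eqref{eq:f} if $n'=0$. Otherwise, we cut the remaining $n'$ elements into at most $pc$ Borel staircases in $\IN_0^{d-1}$, by fixing the slice and the value of $u_1$. By Lemma \ref{lem:layer}, they contribute at most $C_0\,(n')^{(d-2)/(d-1)}$, where $C_0:=pc\,\gamma_{d-1}$. The difference
\[
C_0\,(n')^{(d-2)/(d-1)}-\tfrac12\,n'\,n^{-1/d}
\]
is negative unless $(n')^{1/(d-1)}\le2C_0\,n^{1/d}$, in which case it is at most $C_0(2C_0)^{d-2}\,n^{1-2/d}$. This proves \eqref{eq:f}.

Now, let $\Delta\subset\Gamma_x$ be the generic staircase of $\xi$. Set $m_j:=m_j(\Delta)$ and $n_j:=m_j+m_{j+1}+\dots$. The set $\{u\in\IN_0^N\mid u+j\eps_N\in\Delta\}$ is a Borel staircase contained in $\Gamma_x$. It has $n_j$ elements, of which $m_j$ lie in its bottom layer. So \eqref{eq:f} gives $m_j\le f(n_j)$. The function $f$ is non-negative and increasing, and $m_j=n_j-n_{j+1}\le f(n)$. It follows that
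\begin{align*}
\sum_jm_j^2&\le\sum_jm_j\,f(n_{j+1})+\sum_jm_j\bigl(f(n_j)-f(n_{j+1})\bigr)\\
&\le\int_0^nf(z)\,dz+f(n)^2=2\kappa_d\,e^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}\bigr)\,.
\end{align*}
We conclude by the upper bound of Proposition \ref{prop:bounds}.
\end{proof}

At a smooth point, the next statement is due to Brian\c con and Iarrobino \cite{BI}. Since we need it uniformly at singular points as well, we include a proof. Tangent spaces are bounded by a similar reduction to two variables in \cite{RS}.

\begin{lemma}\label{lem:base}
We have $\dim X^{[n]}_x=O(n^{2-2/d})$.
\end{lemma}

\begin{proof}
Use the general coordinates on $\IA^N$ which define $\Gamma_x$, and let $R=\IC[y_1,\dots,y_d]$ be the polynomial ring in the last $d$ of them. Passing to lowest degree forms and then to initial terms shows that $\ell\bigl(\reg_{X,x}/(y_1,\dots,y_d)\bigr)$ is at most the number of non-empty slices of $\Gamma_x$, hence at most $p$. By Nakayama's lemma, there are $p$ elements of $\reg_{X,x}$ which generate every finite length quotient as an $R$-module. This gives an injective morphism from $X^{[n]}_x$ to the projective variety $Q$ of length $n$ quotients of $R^{\oplus p}$ supported in the origin.

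The product of a Borel subgroup of $\GL_d$ and the diagonal torus of $\GL_p$ acts on $Q$. By Borel's fixed point theorem, every irreducible component of $Q$ contains a fixed point. Such a point has the form $\bigoplus_{i=1}^pR/J_i$, where the $J_i$ are monomial ideals with Borel staircases. The tangent space of the Quot scheme in this point is $\bigoplus_{i,j}\Hom_R(J_i,R/J_j)$. So it suffices to show that
\begin{equation}\label{eq:hom}
\dim\Hom_R(J,R/J')=O\bigl(n^{2-2/d}\bigr)
\end{equation}
for monomial ideals $J$ and $J'$ of colength at most $n$ with Borel staircases.

Let $R_2:=\IC[y_{d-1},y_d]$, and let $A=R_2/I$ and $A'=R_2/I'$ be of finite length. Using the sequence $0\to I\to R_2\to A\to0$, the vanishing of the Euler characteristic $\chi(A,A')$, and Serre duality, we get
\begin{equation}\label{eq:two}
\begin{aligned}
\dim\Hom_{R_2}(I,A')&=\ell(A')+\dim\Ext^2_{R_2}(A,A')\\
&=\ell(A')+\dim\Hom_{R_2}(A',A)\le\ell(A')+\ell(A)\,.
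\end{aligned}
\end{equation}
This proves \eqref{eq:hom} for $d=2$.

For $d\ge3$, write $J=\bigoplus_{a\in\IN_0^{d-2}}y^aI_a$ with ideals $I_a\subset R_2$, and set $T:=\{a\mid I_a\ne R_2\}$. Define $I'_a$ and $T'$ in the same way for $J'$. The set $T$ is the bottom layer of the bottom layer of the staircase of $J$. Applying Lemma \ref{lem:layer} twice gives $\#T=O(n^{1-2/d})$, and the same holds for $T'$. Every minimal monomial generator of $J$ lies in a summand $y^aI_a$ with
\[
a\in T^+:=\{0\}\cup(T+\eps_1)\cup\dots\cup(T+\eps_{d-2})\,.
\]
So a homomorphism $J\to R/J'$ is determined by its restrictions to these summands. As $R/J'\cong\bigoplus_{b\in T'}R_2/I'_b$ over $R_2$, inequality \eqref{eq:two} yields
\[
\dim\Hom_R(J,R/J')\le\sum_{a\in T^+}\sum_{b\in T'}\bigl(\ell(R_2/I_a)+\ell(R_2/I'_b)\bigr)\le n\,(\#T'+\#T^+)\,,
\]
which proves \eqref{eq:hom}.
\end{proof}

\subsection{The asymptotic formula}

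\begin{theorem}\label{thm:asymptotic}
For every $x\in X$ with $\dim\reg_{X,x}=d$, we have
\[
\dim\Fl_n(X,x)=\kappa_d\,e_x^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}\bigr)\,.
\]
Furthermore,
\[
\dim\Fl_n(X)=\kappa_d\,e(X)^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}\bigr)\,.
\]
\end{theorem}

\begin{proof}
The upper bound for $\Fl_n(X,x)$ follows by adding the bounds of Proposition \ref{prop:fibrebound} and Lemma \ref{lem:base}. For the lower bound, let $k$ be the integer with
\[
\ell(\reg_{X,x}/\fm_x^k)\le n<\ell(\reg_{X,x}/\fm_x^{k+1})\,.
\]
By \eqref{eq:HS}, we have $k=(d!\,n/e_x)^{1/d}+O(1)$. Let $\xi$ be defined by an ideal of colength $n$ lying between $\fm_x^{k+1}$ and $\fm_x^k$. For $1\le j<k$, its Hilbert function agrees with that of $\reg_{X,x}$, so $h_j=e_x\,j^{d-1}/(d-1)!+O(j^{d-2})$. Proposition \ref{prop:bounds} gives
\[
\dim\Fl(\xi)\ge\sum_{j<k}\binom{h_j}2=\frac{e_x^2\,k^{2d-1}}{2(2d-1)\,((d-1)!)^2}+O\bigl(k^{2d-2}\bigr)=\kappa_d\,e_x^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}\bigr)\,.
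\]
This proves the first formula. Taking $x$ with $e_x=e(X)$ also gives the lower bound for $\Fl_n(X)$.

By Proposition \ref{prop:fibrebound} and Lemma \ref{lem:base}, there is a constant $C_2$ such that
\[
d+\dim\Fl_m(X,x)\le\kappa_d\,e(X)^{1/d}\,m^{2-1/d}+C_2\,m^{2-2/d}
\]
for all $m\ge1$ and all $x\in X$. Both exponents are at least $1$, so the right-hand side is superadditive in $m$. The upper bound for $\Fl_n(X)$ now follows from Lemma \ref{lem:localglobal}.
\end{proof}

For $0=n_0<n_1<\dots<n_r=n$, let $X^{[n_1,\dots,n_r]}$ be the nested Hilbert scheme of chains of subschemes of lengths $n_1,\dots,n_r$.

\begin{cor}\label{cor:nested}
Let $\sigma:=\max_i(n_i-n_{i-1})$. Then $\dim X^{[n_1,\dots,n_r]}\le\dim\Fl_n(X)$, and
\[
\dim X^{[n_1,\dots,n_r]}=\kappa_d\,e(X)^{1/d}\,n^{2-1/d}+O\bigl(n^{2-2/d}+\sigma n\bigr)\,.
\]
\end{cor}

\begin{proof}
Every chain of ideals can be refined to a composition series. Hence, the forgetful morphism $\Fl_n(X)\to X^{[n_1,\dots,n_r]}$ is surjective. Each of its fibres is contained in a product of complete flag varieties of total dimension $\sum_i\binom{n_i-n_{i-1}}2\le\sigma n/2$. The assertion follows from Theorem \ref{thm:asymptotic}.
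\end{proof}

\end{document}
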